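\documentclass[11pt]{article}
\title{A direct proof of the Volume-ish Theorem\\for alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}

\begin{document}
\maketitle

\begin{abstract}
Dasbach and Lin bounded the hyperbolic volume of an alternating knot from both
sides by two coefficients of its Jones polynomial. Their proof rests on volume
estimates of Lackenby, Agol and D.~Thurston.

We prove the theorem, with the same constants, without these estimates. The
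upper bound is a telescoping sum. The lower bound comes from averaging one
cocycle, which is built from the checkerboard graph.
\end{abstract}

\section{Introduction}

The Volume conjecture predicts that the colored Jones polynomials of a
hyperbolic knot determine its volume. For alternating knots, Dasbach and Lin
\cite{DL} found that the ordinary Jones polynomial already determines the
volume up to bounded error and a bounded factor:

\medskip
\noindent{\bf Volume-ish Theorem.} {\sl Let $K$ be a prime alternating knot
that is not a torus knot, and write $V_K(t)=a_nt^n+\dots+a_mt^m$ for its Jones
polynomial. Then
$$2v_0\bigl(\max(|a_{m-1}|,|a_{n+1}|)-1\bigr)\le \Vol(S^3-K)\le
10v_0\bigl(|a_{n+1}|+|a_{m-1}|-1\bigr),$$
where $v_0\approx1.01494$ denotes the volume of the regular ideal tetrahedron.}
\medskip

Identifying the two coefficients is the easy part, and Stoimenow did it in a
few lines \cite{St} (see also \cite{DL2}). The difficulty lies in the two
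volume estimates.

The known proof of the lower bound has two stages. Agol \cite{Ag} bounds the
volume by the Euler characteristic of the guts of an incompressible surface.
He normalizes a cycle, cuts it, lifts it to covers, retracts it to the guts and
straightens it there; Kuessner \cite{Ku} gives a detailed generalization.
Lackenby \cite{La} then computes the guts of the checkerboard surfaces, using
normal surfaces and the characteristic submanifold. The first stage can be
replaced by the theorem of Agol, Storm and W.~Thurston \cite{AST}, which uses
Perelman's work on the Ricci flow. That route, followed in \cite{FKP,Pu},
improves $2v_0$ to the volume of the regular ideal octahedron, a constant that
our method does not reach. The upper bound is due to Agol and D.~Thurston
\cite[Appendix]{La}. They triangulate the complement of an augmented link and
apply the inequality for volume under Dehn filling.

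Our aim is to obtain both bounds directly from the two checkerboard polyhedra.
For the lower bound we write down a function on $2$-cycles, a sum of signed
areas of hyperbolic polygons. Euler's formula bounds it on spheres, its value
on the knot complement is read off the diagram, and an average over the
isometries of $\HH^3$ compares the two. This one function replaces both stages
above: guts, characteristic submanifolds and normal surfaces do not appear. For
the upper bound we apply the five-term relation along each twist, and no
auxiliary link or Dehn filling is needed. The results we quote are classical
and are listed in Sections \ref{notations} and \ref{polyhedra}.

Several ideas are borrowed. The averaging is W.~Thurston's smearing
\cite[Chapter 6]{Th}. Smearing large polyhedra instead of tetrahedra, and the
Euler count in Proposition \ref{spheres}, are from Agol \cite{Ag}. The crossing
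of two arcs in Lemma \ref{points} is the observation behind Lackenby's analysis
of annuli \cite[\S5]{La}. Our ten terms per twist are an algebraic counterpart
of the ten tetrahedra of Agol and D.~Thurston, and we start from bipyramids
over the faces as in \cite{Ad}. What is new here is the cocycle of Section
\ref{cocycle} and the telescoping in Section \ref{upper}.

\section{The Jones polynomial and the checkerboard graphs}

\subsection{Notations}\label{notations}

Let $K$ be as in the theorem and let $D$ be a reduced alternating diagram of
$K$. By Menasco \cite{Me2}, $M=S^3-K$ is hyperbolic and $D$ is prime, that is,
two faces share at most one edge. Color the faces black and white.

\begin{enumerate}
\item The checkerboard graph $G=(V,E)$ has a vertex for each black face and an
edge for each crossing. Its faces are the white faces of $D$, and they are
bounded by simple cycles. Exchanging the colors gives the dual graph
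$G^*=(V^*,E^*)$. Neither graph has loops.
\item Let $\tilde E$ be the set of classes of parallel edges of $G$, and put
$\beta=|\tilde E|-|V|+1$. Define $\tilde E^*$ and $\beta^*$ in the same way
from $G^*$.
\item A \emph{twist} is a maximal row of bigons placed end to end, or a
crossing on no bigon. As $D$ is prime and is not the diagram of a $(2,k)$ torus
link, no row closes up and no crossing lies on bigons of both colors. So the
twists partition the crossings. Their number is $T(D)$.
\item We choose $D$ with $T(D)$ minimal. Then in $G$ and in $G^*$ each class of
$\mu$ parallel edges is a row, with $\mu-1$ bigons between consecutive edges.
Otherwise flypes would merge two twists \cite[\S3]{La}.
\end{enumerate}

\subsection{The second and the penultimate coefficient}

The following is known \cite{DL,St}. We include Stoimenow's argument.

\begin{proposition}\label{coefficients}
The numbers $|a_{n+1}|$ and $|a_{m-1}|$ are $\beta$ and $\beta^*$, in some
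order, and $\beta+\beta^*=T(D)$.
\end{proposition}

\begin{proof}
Up to a factor $\pm A^j$, the polynomial $V_K(A^{-4})$ is the Kauffman bracket
of $D$ \cite{Ka}. Name the colors so that the circles of the all-$A$ state bound
the black faces. If we change the smoothing on a set $F\subseteq E$, the
circles bound a neighborhood of the plane graph $(V,F)$. If this graph has
$k(F)$ components, there are $2k(F)+|F|-|V|$ circles. Hence the bracket is
$$\sum_{F\subseteq E}A^{|E|-2|F|}\,(-A^2-A^{-2})^{2k(F)+|F|-|V|-1}.$$
The term of $F$ has degree $|E|-2|V|-2+4k(F)$ and leading coefficient
$(-1)^{|F|+|V|-1}$. So the two highest coefficients involve only $F=\emptyset$
and the nonempty subsets of a single parallel class. Apart from the common sign
$(-1)^{|V|-1}$, the empty set contributes $1$ to the first coefficient and
$|V|-1$ to the second. Each class contributes
$\sum_{F\ne\emptyset}(-1)^{|F|}=-1$ to the second, which is therefore
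$\pm\beta$. The other end of the polynomial gives $\pm\beta^*$.

There are $|E|-|\tilde E|$ white and $|E|-|\tilde E^*|$ black bigons, and a
twist has one crossing more than it has bigons. Thus
$T(D)=|\tilde E|+|\tilde E^*|-|E|$. This equals $\beta+\beta^*$ because
$|V|+|V^*|=|E|+2$.
\end{proof}

\section{Twists and the upper bound}\label{upper}

\subsection{Polyhedra and signed volume}\label{polyhedra}

Write $M=\HH^3/\Gamma$. Chains on a set are finite real combinations of
oriented simplices $(x_0,\dots,x_j)$ with vertices in that set. A simplex with
a repeated vertex is zero.

For four points of $\HH^3\cup\partial\HH^3$, let $[x_0,x_1,x_2,x_3]$ be the
signed volume of the geodesic tetrahedron they span. It is alternating,
$\Gamma$-invariant and at most $v_0$ in absolute value. It vanishes on the
boundary of a $4$-simplex; this is the five-term relation. So a $2$-cycle $z$
encloses a well-defined signed volume $\vol(z)$, which can be computed by
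coning $z$ from any point.

We use three standard facts.

\begin{enumerate}
\item[(P1)] The manifold $M$ is glued from two topological ideal polyhedra
$P^+$ and $P^-$. Each is a ball with $D$ drawn on its boundary, and the
crossings are its ideal vertices. A face $F$ of $P^-$ is glued to the face $F$
of $P^+$, the corner $x$ going to the corner $\rho_F(x)$. Here $\rho_F$ rotates
$F$ by one step, clockwise for one color and counterclockwise for the other.
Four faces meet along each edge, alternately black and white, and the black
faces form the checkerboard surface $S$. See \cite{Me1} or
\cite[Theorem 11.6]{Pu}.
\item[(P2)] The surface $S$ is $\pi_1$-injective in $M$. See \cite{Au} or
\cite[Chapter 11]{Pu}.
\item[(P3)] Straightening has degree one. That is, let $M$ be cut into finitely
many $3$-cells with compatibly triangulated boundaries, whose vertices are in
$M$ or at the cusp, and lift each cell to $\HH^3$. Then the signed volumes
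enclosed by the lifted boundaries add up to $\Vol(M)$. See \cite[Chapter 6]{Th}
and \cite{Fr}.
\end{enumerate}

From now on a \emph{polyhedron} is a lift of $P^+$ or $P^-$ to $\HH^3$. Its
ideal vertices are \emph{cusp points}, that is, parabolic fixed points of
$\Gamma$.

\subsection{Ten terms for each twist}

\begin{proposition}\label{ten}
$\Vol(M)\le 10v_0\,(T(D)-1)$.
\end{proposition}

\begin{proof}
Fix a lift of $P^+$ and identify the crossings with its ideal vertices. Choose
an apex $u\in\HH^3\cup\partial\HH^3$ for it. Choose an apex for one lift of
$P^-$ as well, and transport it to the other lifts by $\Gamma$. Let $u_F$ be
the apex of the polyhedron behind the face $F$.

Triangulate the faces. By (P3), $\Vol(M)$ is the sum of
$[u,\Delta]-[u_F,\Delta]$ over all triangles $\Delta$ of all faces $F$. By the
five-term relation this difference is the sum of $[u,u_F,y,z]$ over the
oriented sides $(y,z)$ of $\Delta$. The diagonals cancel, and we get one term
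for each corner of the diagram:
$$\Vol(M)=\sum_F\ \sum_{x\text{ a corner of }F}\pm[u,u_F,x,\rho_F(x)].$$
The sign depends only on the color of $F$. The two corners of a bigon cancel.

Consider a twist with crossings $z_1,\dots,z_k$. Apart from the corners of its
bigons, it has two end corners, and $k$ corners in each of two side faces $L$
and $R$. (If $k=1$, take either pair of opposite faces as the sides.) The faces
$L$ and $R$ have the same color and lie on opposite sides of the twist. So we
may name them so that
$$\rho_R(z_i)=z_{i+1},\qquad \rho_L(z_i)=z_{i-1}\qquad(1\le i\le k),$$
where these equations define $z_0$ and $z_{k+1}$. Up to sign, the side corners
contribute
$$\Sigma=\sum_{i=1}^k\bigl([u,u_R,z_i,z_{i+1}]-[u,u_L,z_{i-1},z_i]\bigr).$$

Let $\gamma\in\Gamma$ carry the polyhedron behind $L$ to the one behind $R$.
By (P1), $\gamma u_L=u_R$ and $\gamma z_{i-1}=z_{i+1}$ for $1\le i\le k$. Let
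$w\in\partial\HH^3$ be a fixed point of $\gamma$. Then
$$[w,u_L,z_{i-1},z_i]=[w,u_R,z_{i+1},z_{i+2}]\qquad(1\le i<k).$$
Expand every term of $\Sigma$ by the five-term relation
$$[u,u_F,y,z]=[w,u_F,y,z]-[w,u,y,z]+[w,u,u_F,z]-[w,u,u_F,y].$$
Everything telescopes, and eight terms remain:
\begin{align*}
\Sigma={}&[w,u_R,z_1,z_2]-[w,u_L,z_{k-1},z_k]+[w,u,z_0,z_1]-[w,u,z_k,z_{k+1}]\\
&+[w,u,u_R,z_{k+1}]-[w,u,u_R,z_1]-[w,u,u_L,z_k]+[w,u,u_L,z_0].
\end{align*}
With the two end corners, this writes $\Vol(M)$ as a sum of $10\,T(D)$ signed
volumes of tetrahedra.

The apexes are still free. Pick one twist and take $u=u_R=w$. Then also
$u_L=\gamma^{-1}w=w$, and the eight terms of this twist vanish. The face $R$ is
not a bigon. It has a corner in another twist, since otherwise $D$, being
prime, would be a $(2,k)$ torus diagram. Among the ten terms of that twist
there is one containing both $u$ and $u_R$, and it vanishes too. The face $L$
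gives a further vanishing term. At most $10\,T(D)-10$ terms are left.
\end{proof}

\section{An area cocycle}\label{cocycle}

We now construct a $\Gamma$-invariant linear function $\Phi$ on $2$-cycles.
Equivalently, $\Phi\circ\partial$ is an invariant $3$-cocycle. On a
triangulated sphere $\Phi$ will be at most twice the number of triangles, and
the cocycle will have the value $4(\beta-1)$ on $M$.

\subsection{Walls and their discs}

Call the components of the preimage of $S$ in $\HH^3$ \emph{walls}. They cut
$\HH^3$ into \emph{chambers}. The chambers and walls are the vertices and edges
of a tree $\mathcal T$. The walls are simply connected by (P2), and then so are
the chambers by van Kampen's theorem. Hence the polyhedra of a chamber $N$,
joined along their white faces, form a tree $\tau$.

A wall $\Pi$ of $N$ is tiled by black faces of polyhedra of $N$. To cross a
side of a tile is to cross the adjoining white face into the next polyhedron.
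Different sides of a tile adjoin different white faces, because $D$ is prime.
So the adjacency graph of the tiles is immersed in $\tau$, and an immersion of
a connected graph in a tree is an embedding. Thus the tiles form a subtree
$\tau_\Pi\subseteq\tau$, and a polyhedron has at most one face in each wall.

Let $B$ be a black face of $P^+$ or $P^-$, with the boundary orientation, and
let $d(B)$ be the number of its distinct neighbors in $G$. The corners of $B$
are the edges of $G$ at $B$, and parallel edges are consecutive. Place the
corners on the circle $\partial\HH^2$ in their cyclic order, so that two of
them coincide exactly when they are parallel. We get an ideal polygon with
$d(B)\ge2$ vertices and area $(d(B)-2)\pi$, the \emph{model} of $B$. A side of
$B$ shrinks to a point exactly when the adjoining white face is a bigon.

Give each tile of $\Pi$ its own copy of the closed disc
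$\HH^2\cup\partial\HH^2$, containing its model. The common side of two adjacent
tiles adjoins the same white face for both, so it shrinks in both models or in
neither. Hence some orientation-preserving isometry between the two discs
matches the endpoints of this side. Choose these isometries
$\Gamma$-equivariantly. Since $\tau_\Pi$ is a tree, they identify all the
copies with a single disc $\DD_{N,\Pi}$. Every corner of a tile now has a
\emph{position} on the boundary of this disc, and $\Gamma$ permutes the discs
by orientation-preserving isometries.

\begin{lemma}\label{points}
For all distinct walls $\Pi,\Pi'$ of a chamber $N$ one can choose a point
$p_{N,\Pi}(\Pi')\in\DD_{N,\Pi}$, equivariantly, with the following property.
Whenever a polyhedron of $N$ has faces in $\Pi$ and $\Pi'$ that meet at a
corner, $p_{N,\Pi}(\Pi')$ is the position of that corner.
\end{lemma}

\begin{proof}
Let $\sigma=\tau_\Pi\cap\tau_{\Pi'}$. In a polyhedron $P$ of $\sigma$ the two
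walls appear as two vertices $x,y$ of $G$, and the edges of $\sigma$ at $P$ are
the faces of $G$ that contain both. Call such an edge $W$ \emph{split} if $x$
and $y$ are not consecutive on the boundary of the face $W$. We claim:
\begin{itemize}
\item[$(*)$] If neither end of a split edge is a leaf of $\sigma$, then both
ends have valence two in $\sigma$.
\end{itemize}
At the other end $P'$ of $W$, the walls appear as vertices $x',y'$ obtained
from $x,y$ by rotating $W$ one step. So the two pairs alternate around $W$. Let
$U$ and $U'$ be any further edges of $\sigma$ at $P$ and at $P'$. In the sphere
containing $G$, an arc from $x$ to $y$ through $U$ must cross an arc from $x'$
to $y'$ through $U'$, since both avoid $W$. So $U$ and $U'$ are the same face
of $G$. As they were arbitrary, each is unique. This proves $(*)$.

Call $P$ \emph{touching} if $x$ and $y$ are adjacent in $G$. The two faces
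along an edge $xy$ are then unsplit edges of $\sigma$ at $P$. So $P$ is not a
leaf, and by $(*)$ every split edge at $P$ leads to a leaf. An unsplit face has
a corner where the two walls meet, so both of its ends are touching and give
this corner the same position. It follows that the path in $\sigma$ between two
touching polyhedra uses only unsplit edges. Within one polyhedron, the corners
where the walls meet are parallel edges of $G$, and have the same position.
Therefore all the prescribed positions agree. If there is a touching
polyhedron, they define $p_{N,\Pi}(\Pi')$, and they do so equivariantly.

Suppose there is none, so that every edge of $\sigma$ is split. The stabilizer
$H$ of $(N,\Pi,\Pi')$ acts freely on $\tau$. A nontrivial element of $H$ has an
axis, which lies in the invariant subtrees $\tau_\Pi$ and $\tau_{\Pi'}$. By
$(*)$ all vertices of the axis have valence two in $\sigma$, so the axis is all
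of $\sigma$. Hence $H$ is trivial or acts freely on a line. In both cases it is
cyclic, and fixes a point of the closed disc $\DD_{N,\Pi}$. Choose such a point
for one triple in each orbit, and transport it by $\Gamma$.
\end{proof}

\subsection{Definition of the cocycle}

Cut off the cusp along a small horospherical torus. Each polyhedron splits into
a truncated polyhedron and cones, from its ideal vertices, over squares. Let
$X$ consist of the cusp points and the vertices of the truncated polyhedra.

We give each point of $X$ a \emph{place} in the tree $\mathcal T$. A vertex of
a truncated polyhedron lies on exactly one wall, and its place is the midpoint
of the corresponding edge. The walls running into a cusp point meet its
horosphere in parallel lines, consecutive lines belonging to different walls.
So they form a line in $\mathcal T$, on which the stabilizer of the cusp point
acts by translations. The place of the cusp point is one of the two ends of
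this line, chosen equivariantly.

The \emph{label} of $x\in X$ at a chamber $N$ is the wall of $N$ that leads
towards the place of $x$. Because $\mathcal T$ is a tree,
\begin{equation}\label{median}
\text{three points have three different labels at no more than one chamber.}
\end{equation}

Let $z$ be a $2$-cycle on $X$. Replacing each vertex by its label at $N$ gives
a $2$-cycle $z_N$ on the walls of $N$. If the terms of $z_N$ containing a wall
$\Pi$ are $\sum c_i(\Pi,\Pi_i,\Pi_i')$, put
$\lk_\Pi z_N=\sum c_i(\Pi_i,\Pi_i')$. This link is a $1$-cycle, and
$p_{N,\Pi}$ maps it to a $1$-cycle of geodesic segments in $\DD_{N,\Pi}$. Let
$\area$ denote the signed area enclosed by such a cycle, divided by $\pi$.
Define
$$\Phi(z)=\sum_N\ \sum_{\Pi\text{ a wall of }N}
\area\bigl(p_{N,\Pi}(\lk_\Pi z_N)\bigr).$$
The sum is finite by (\ref{median}). Clearly $\Phi$ is linear and
$\Gamma$-invariant.

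\subsection{Its values on spheres and on the knot complement}

A \emph{sphere} $Q$ in a set is an oriented triangulated $2$-sphere together
with a map from its vertices to that set. We regard it as a $2$-cycle, and
write $|Q|$ for the number of triangles in the triangulation.

\begin{proposition}\label{spheres}
Every sphere $Q$ in $X$ satisfies $|\Phi(Q)|\le2|Q|$.
\end{proposition}

\begin{proof}
Fix a chamber $N$, and call a triangle \emph{rainbow} if it has three different
labels at $N$. By (\ref{median}) it suffices to bound the contribution of $N$
by twice the number of rainbow triangles.

Join the center of each triangle to the midpoints of those sides whose ends
have different labels. This draws disjoint circles and connected trivalent
graphs on the sphere, and the trivalent vertices are the rainbow triangles.
Take one of the graphs, with $r$ vertices and $3r/2$ edges. By Euler's formula
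its regular neighborhood has $r/2+2$ boundary curves.

Each curve stays in a region with a single label $\Pi$. When it passes through
a rainbow triangle $(\Pi,\Pi',\Pi'')$, the label on the far side of the graph
changes from $\Pi'$ to $\Pi''$, and it changes nowhere else. So the edges
$(\Pi',\Pi'')$ met along the curve form a closed polygon with $\ell\ge2$ sides.
The polygons of all curves of all the graphs make up the links $\lk_\Pi Q_N$.
Coning a polygon from one of its vertices shows that its $\area$ is at most
$\ell-2$ in absolute value. For our graph the numbers $\ell$ add up to $3r$, so
it contributes at most $3r-2(r/2+2)=2r-4$ in absolute value.
\end{proof}

Triangulate the faces of the truncated polyhedra equivariantly, without new
vertices. This cuts the cones into tetrahedra. Take one truncated polyhedron or
cone tetrahedron from each $\Gamma$-orbit, fill its boundary by a $3$-chain on
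$X$, and let $\mathfrak m$ be the sum of these chains. It is a cycle modulo
$\Gamma$, and $\vol(\partial\mathfrak m)=\Vol(M)$ by (P3).

\begin{proposition}\label{value}
$\Phi(\partial\mathfrak m)=4(\beta-1)$.
\end{proposition}

\begin{proof}
The vertices of a square lie on two walls. So a cone tetrahedron has a repeated
label at every chamber, and contributes nothing.

Let $P$ be a truncated polyhedron in the chamber $N$. At any other chamber all
its vertices have the same label. At $N$ a black face has one label and a
square has two. Thus only the white faces count, and only at $N$.

After labeling, a white face $W$ becomes a $2$-chain whose boundary is the
cycle of walls around $W$. Let $\Pi^-,\Pi,\Pi^+$ be consecutive in this cycle.
The link of $\Pi$ in this $2$-chain is the edge $(\Pi^+,\Pi^-)$ plus a
$1$-cycle. The $\area$ of that $1$-cycle changes sign with the orientation of
$W$. These terms cancel in $\Phi(\partial\mathfrak m)$, since the white faces
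of $P^+$ and $P^-$ are glued in pairs with opposite orientations.

There remain the edges $(\Pi^+,\Pi^-)$. Let $B$ be the face of $P$ in $\Pi$. By
Lemma \ref{points}, the edge coming from $W$ is mapped to the side $B\cap W$ of
the model of $B$, positively oriented. So these edges trace out the model, and
contribute $d(B)-2$. Each of $P^+$ and $P^-$ therefore gives
$$\sum_{B\in V}(d(B)-2)=2|\tilde E|-2|V|=2(\beta-1).\qedhere$$
\end{proof}

\section{Averaging and the lower bound}

\begin{proposition}\label{lower}
$\Vol(M)\ge2v_0(\beta-1)$.
\end{proposition}

\begin{proof}
Put $\lambda=\Phi(\partial\mathfrak m)/\Vol(M)=4(\beta-1)/\Vol(M)$. We have to
show that $\lambda v_0\le2$.

\medskip\noindent{\bf Step 1: Comparison with the volume.}
The truncated polyhedra and the cones form a contractible cell complex with
vertex set $X$. So does the full simplex on $X$. The group $\Gamma$ permutes
the cells of positive dimension of both freely, because it is torsion-free and
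no nontrivial element fixes two points of $X$. In positive degrees, the two
chain complexes are therefore free $\RR\Gamma$-resolutions of the same module,
the kernel of the augmentation $\RR X\to\RR$. Hence the invariant $3$-cocycles
on $X$, modulo coboundaries of invariant cochains, form the group
$H^3(M,\text{cusp};\RR)=\RR$, and a class is determined by its value on
$\mathfrak m$.

The cocycle $(\Phi-\lambda\vol)\circ\partial$ vanishes on $\mathfrak m$. So
there is an invariant $2$-cochain $b$ on $X$ with
$$\Phi(z)=\lambda\vol(z)+b(z)\qquad\text{for every $2$-cycle $z$ on $X$.}$$

\medskip\noindent{\bf Step 2: Averaging.}
Choose a measurable equivariant map $f:\HH^3\to X$ that sends each removed
horoball to its cusp point, and every other point to a vertex of a truncated
polyhedron containing it. Let $Q$ be a sphere in $\HH^3$, and order its
vertices. By the prism formula, $\vol(fQ)-\vol(Q)$ is the signed sum, over the
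triangles $(y_0,y_1,y_2)$ of $Q$, of
$$h(y_0,y_1,y_2)=\sum_{j=0}^2(-1)^j[y_0,\dots,y_j,fy_j,\dots,fy_2].$$
For $g\in\Isom(\HH^3)$ let $\varepsilon(g)=\pm1$ according as $g$ preserves or
reverses orientation. Applying the two formulas to $gQ$ gives
\begin{equation}\label{error}
\Phi(fgQ)=\varepsilon(g)\,\lambda\vol(Q)+
\sum_{\Delta}\pm\bigl(\lambda h(g\Delta)+b(fg\Delta)\bigr),
\end{equation}
where $\Delta$ runs over the triangles of $Q$ and the signs do not depend on
$g$.

Each summand is a bounded measurable function on
$\Gamma\backslash\Isom(\HH^3)$. Indeed, $|h|\le3v_0$. The term $b(fg\Delta)$
vanishes when $g\Delta$ lies in one of the horoballs. This is the case outside
a compact set of $g$, and on that set the term takes finitely many values.

The space $\Gamma\backslash\Isom(\HH^3)$ carries a right-invariant probability
measure. Multiply (\ref{error}) by $\varepsilon(g)$ and integrate. Let $s$ be
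the reflection in a plane through the three vertices of $\Delta$. The
substitution $g\mapsto gs$ leaves the summand of $\Delta$ unchanged and
reverses $\varepsilon$, so this summand integrates to zero. Proposition
\ref{spheres} now gives
\begin{equation}\label{iso}
\lambda\vol(Q)=\int\varepsilon(g)\,\Phi(fgQ)\,dg\le2|Q|.
\end{equation}

\medskip\noindent{\bf Step 3: Choice of the sphere.}
In the upper half-space model, divide an equilateral triangle in $\mathbb C$
into $j^2$ equilateral triangles and cone them from $\infty$. We get $j^2$
regular ideal tetrahedra, and their union is bounded by a sphere with $j^2+3j$
triangles. Pushing the vertices slightly into $\HH^3$ changes the enclosed
volume arbitrarily little. So (\ref{iso}) yields
$\lambda j^2v_0\le2(j^2+3j)$, and we let $j\to\infty$.
\end{proof}

\section{Proof of the Volume-ish Theorem}

\noindent{\bf Volume-ish Theorem.} {\sl If $K$ is a prime alternating knot that
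is not a torus knot and $V_K(t)=a_nt^n+\dots+a_mt^m$, then
$$2v_0\bigl(\max(|a_{m-1}|,|a_{n+1}|)-1\bigr)\le \Vol(S^3-K)\le
10v_0\bigl(|a_{n+1}|+|a_{m-1}|-1\bigr).$$}

\begin{proof}
The two colors play symmetric roles, so Proposition \ref{lower} also holds with
$\beta^*$ in place of $\beta$. Together with Proposition \ref{ten} this gives
$$2v_0(\max(\beta,\beta^*)-1)\le\Vol(M)\le10v_0(T(D)-1).$$
Proposition \ref{coefficients} turns this into the stated inequalities.
\end{proof}

\subsection{Example}

Both checkerboard graphs of the knot $8_{18}$ are wheels with four spokes, so
$\beta=\beta^*=8-5+1=4$ and $T(D)=8$. This agrees with
$$V_K(t)=t^{-4}-4t^{-3}+6t^{-2}-7t^{-1}+9-7t+6t^2-4t^3+t^4.$$
The models of the black faces are one ideal quadrilateral and four ideal
triangles, of total area $6\pi$ for each of the two polyhedra. Hence
$\Phi(\partial\mathfrak m)=12$, and the bounds are
$6v_0\le\Vol(S^3-K)\le70v_0$. The volume is about $12.35$.

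\end{document}
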